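\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newcommand{\EUBR}{\textsc{EU-BR}}

\begin{document}

\title{Manipulating the Probabilistic Serial Rule with Three Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The probabilistic serial (PS) rule is a standard method for assigning objects at random, and an agent can sometimes gain by misreporting to it. Computing an expected utility best response was known to take polynomial time for two agents and to be NP-hard for an unbounded number of agents. We show that it is NP-hard for three agents, and for every larger fixed number. Even deciding whether some report beats the truthful one is NP-complete. This separates PS from sequential allocation, where best responses are easy for every fixed number of agents. On the positive side, we give a fully polynomial-time approximation scheme for every fixed number of agents. Unless $\mathrm{P}=\mathrm{NP}$, there is no such scheme for an unbounded number of agents, even with as many objects as agents.
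\end{abstract}

\maketitle

\section{Introduction}

In the \emph{assignment problem}, $n$ agents rank $m$ objects, traditionally called houses, and a rule uses the rankings to distribute the houses. The \emph{probabilistic serial (PS)} rule of Bogomolnaia and Moulin~\cite{BM01} treats each house as one unit of probability. All agents eat at the same speed, each from his favourite unfinished house, and the amount of a house that an agent eats is his probability of receiving it. The outcome is envy-free and efficient with respect to stochastic dominance, also when there are more houses than agents~\cite{BM01,Koj09}.

The rule is not strategyproof, although the gain from lying is bounded. An agent can raise his expected utility by a factor of at most $3/2$ when $m=n$~\cite{WWZ20}, and at most $2$ in general~\cite{LSX24}. Aziz et al.~\cite{AGMNW14} asked how hard it is to find the most profitable report when there are more than two agents. The work closest to ours is that of Aziz, Gaspers, Mackenzie, Mattei, Narodytska and Walsh~\cite{AGMMNW15}. They proved that computing an expected utility best response is NP-hard, by a reduction from 3SAT in which the number of agents grows with the formula. They also gave a linear-time algorithm for two agents. This leaves the question studied here: \emph{how many agents does it take to make manipulation hard?}

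The two-agent algorithm comes from a correspondence between PS and \emph{sequential allocation}, in which agents take turns picking indivisible objects. Best responses for sequential allocation are also NP-hard in general~\cite{ABLM17}. However, Xiao and Ling~\cite{XL20} and Flammini and Gilbert~\cite{FG20} showed that they can be computed in polynomial time for every fixed number of agents. One might expect the same of PS.

\textbf{Contributions.} We show that the two mechanisms differ as soon as there is a third agent. For every fixed $n\ge3$, computing an expected utility best response under PS is NP-hard, and deciding whether any report beats the truthful one is NP-complete (Theorem~\ref{th:hard}). With the two-agent algorithm of~\cite{AGMMNW15}, this classifies the problem for every number of agents. We then consider approximation. For every fixed $n$ there is a fully polynomial-time approximation scheme, or FPTAS (Theorem~\ref{th:fptas}). For unbounded $n$ the problem is strongly NP-hard and has no FPTAS unless $\mathrm{P}=\mathrm{NP}$, even in the classical setting $m=n$ (Theorem~\ref{th:general}).

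Two ideas are taken from earlier work. As in~\cite{AGMMNW15}, we use widely separated utilities to confine the manipulator to prescribed behaviour. Our approximation scheme builds on the dynamic programs of~\cite{FG20,XL20}. In particular, we follow~\cite{FG20} in naming a house taken by the manipulator only when another agent would reach it.

\section{Preliminaries}

The agents are $1,\dots,n$, where $n\ge2$, and $H$ is the set of $m$ houses. Agent $i$ submits a strict ranking $\succ_i$ of $H$. Agent $1$ is the manipulator, and the ranking he submits is his \emph{report}. We often specify only the beginning of a ranking, in which case the rest is arbitrary. We write $p(h)$ for agent $1$'s share of house $h$, and $p(S)=\sum_{h\in S}p(h)$. Also, $x^+=\max\{x,0\}$.

Agent $1$ has nonnegative rational utilities $u(h)$, encoded in binary, and his expected utility is $\sum_hu(h)p(h)$. The problem \EUBR{} asks for a report that maximizes this quantity, given $u$ and $\succ_2,\dots,\succ_n$. If the utilities are distinct, the \emph{truthful} report lists the houses by decreasing utility. An FPTAS finds a report with at least $1-\varepsilon$ times the optimal utility, in time polynomial in the input size and $1/\varepsilon$.

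We reduce from two NP-complete problems. In \textsc{Exact Cover}, we are given sets $S_1,\dots,S_r\subseteq\{1,\dots,d\}$ and ask whether some of them partition $\{1,\dots,d\}$~\cite{Karp72}. The second problem is 3SAT with three literals per clause and every literal occurring exactly twice~\cite{BKS03}.

\section{The Probabilistic Serial Rule and its Finishing Times}

Under PS every agent eats at unit speed until time $m/n$, so $p(H)=m/n$ for every report. Adding a constant to all utilities therefore does not affect comparisons between reports. Hence any affine function of $p$ with rational coefficients can serve as the objective: shifting and scaling turns its coefficients into positive integer utilities.

\begin{example}\label{ex:halve}
Suppose that agent $2$ ranks $a_1,a_2,\dots$ first and agent $3$ ranks $b_1,b_2,\dots$ first, where the two lists are long and disjoint. Let agent $1$ report $a_2,b_2,a_3,b_3$. He eats $a_2$ alone and then shares $b_2$ equally with agent $3$. By then half of $a_3$ is left, so he gets $1/4$ of that house. At that point $3/4$ of $b_3$ is left, so he gets $3/8$ of it. Each change of list halves the remainder that he finds.
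\end{example}

Fix all $n$ rankings. For a function $t\colon H\to\mathbb R_{\ge0}$, define
\[
s_i^t(h)=\max\{t(h'):h'\succ_i h\},\qquad p_i^t(h)=\bigl(t(h)-s_i^t(h)\bigr)^+,
\]
where the maximum of the empty set is $0$. Let $f(h)$ be the time at which $h$ is finished. Agent $i$'s share of $h$ is exactly $p_i^f(h)$, so $\sum_ip_i^f(h)=1$. Thus, if $j$ agents eat $h$, then $jf(h)$ is $1$ plus a sum of earlier finishing times. By induction, all finishing times and shares are integer multiples of $(n!)^{-m}$.

This lets us impose constraints through the utilities. A \emph{sequence of tests} is a list $\Phi_1,\dots,\Phi_K$ of affine functions of $p$ with integer coefficients such that, for every report and every $k$,
\[
\Phi_1=\dots=\Phi_{k-1}=0\quad\Longrightarrow\quad\Phi_k\ge0 .
\]
A report \emph{passes} a test if the test has value $0$.

\begin{lemma}\label{lem:tests}
Let $\Phi_1,\dots,\Phi_K$ be a sequence of tests and let $V$ be an affine function of $p$. Let $\Gamma\ge1$ be an integer that bounds, for each of these functions, the sum of the absolute values of its coefficients, including the constant term. Put
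\[
W=(K+3)\Gamma(n!)^m,\qquad U=V-\sum_{k=1}^KW^{K+1-k}\Phi_k .
\]
Then $U=V\ge-\Gamma$ for every report that passes all tests, and $U\le-2\Gamma$ for every other report.
\end{lemma}

\begin{proof}
The first claim is immediate. If $\Phi_k$ is the first nonzero test, then $\Phi_k\ge(n!)^{-m}$. The sum is then at least $W^{K-k}(W(n!)^{-m}-K\Gamma)\ge3\Gamma$, while $V\le\Gamma$.
\end{proof}

\section{Expected utility best response}

In this section we prove our main result.

\begin{theorem}\label{th:hard}
For every fixed $n\ge3$, \EUBR{} is NP-hard. Moreover, given distinct positive integer utilities, it is NP-complete to decide whether some report gives agent $1$ more expected utility than the truthful report.
\end{theorem}

The halving in Example~\ref{ex:halve} allows a partly eaten house to store a long string of bits. We first show that an optimization problem about such a stored number is hard. We then simulate that problem under PS. Finally, we arrange for the truthful report to achieve a value between those of the yes-instances and the no-instances.

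\subsection{A problem about walks}

Fix an instance of \textsc{Exact Cover} and let $L=rd$. Divide the steps $1,\dots,L$ into $r$ consecutive \emph{blocks} of length $d$. Put $(c_i,P_i)=(-8,106)$ if step $i$ is the first of its block, and $(c_i,P_i)=(1,94)$ otherwise. A \emph{walk} is a sequence with $x_0=0$ and
\begin{equation}\label{eq:walk}
x_i=\frac{x_{i-1}}{16}+c_i+\frac32g_i,\qquad g_i\in\{0,1,\dots,P_i\}\qquad(1\le i\le L).
\end{equation}
Every walk stays in $[-9,162]$. A walk is \emph{legal} if all its terms lie in
\[
\Omega=[0,2]\cup[6,8]\cup[144,146]\cup[150,152].
\]
The next lemma says that a legal walk chooses one bit per step and one further bit per block.

\begin{lemma}\label{lem:legal}
The legal walks are exactly the sequences given by $x_0=0$ and
\[
x_i=144\zeta_i+6w_i+1+y_i,\qquad y_i=\sum_{l=1}^{i-1}16^{\,l-i}(1+6w_l),
\]
where $\zeta_i,w_i\in\{0,1\}$ and $\zeta_i$ is constant on each block.
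\end{lemma}

\begin{proof}
Suppose that the terms before $x_i$ have this form, and put $\zeta_0=0$. Then $x_{i-1}/16=9\zeta_{i-1}+y_i$ and $0\le y_i<7/15$. By~\eqref{eq:walk}, the number $v=x_i-1-y_i$ is a multiple of $3/2$. Since $1\le1+y_i<3/2$, we have $x_i\in\Omega$ exactly when $v\in\{0,6,144,150\}$.

At the first step of a block, $v$ ranges over the multiples of $3/2$ in $9\zeta_{i-1}+[-9,150]$, which include all four values. At any other step, it ranges over those in $9\zeta_{i-1}+[0,141]$. This permits exactly $0$ and $6$ if $\zeta_{i-1}=0$, and exactly $144$ and $150$ if $\zeta_{i-1}=1$.
\end{proof}

Call a function on $\mathbb R$ \emph{admissible} if it is affine on $[2j,2j+2]$ for every integer $j$. Such a function is determined by its values at the even integers.

\begin{lemma}\label{lem:walk}
One can compute in polynomial time admissible functions $\varphi_1,\dots,\varphi_L$ with the following properties. If there is an exact cover, then $\sum_i\varphi_i(x_i)=0$ for some legal walk. Otherwise $\sum_i\varphi_i(x_i)\le-1$ for every legal walk.
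\end{lemma}

\begin{proof}
For a legal walk, let $z_j$ be the value of $\zeta_i$ on block $j$. It indicates whether $S_j$ is selected. Put $B=16^d$ and $C_0=(B-1)/15$, and for $1\le j\le r$ put
\[
C_j=\sum_{e=1}^d16^{e-1}w_{(j-1)d+e},\qquad A_j=\sum_{e\in S_j}16^{e-1}.
\]
Define the errors $\epsilon_j=C_{j-1}-C_j-z_jA_j$ for $1\le j\le r$, and $\epsilon_{r+1}=C_r$. All base-$16$ digits of $C_j$ and $A_j$ are $0$ or $1$, so adding the two creates no carry. All $d$ digits of $C_0$ are $1$. Hence, if all errors vanish, the selected sets form an exact cover. Conversely, given an exact cover, the choice $C_j=\sum_{l>j}z_lA_l$ makes all errors vanish.

Now put
\[
R_j=\sum_{l=0}^{j-1}B^l,\quad D_j=A_jR_j,\quad F_j=\sum_{l=0}^{j-1}B^l(C_l-C_j),\quad Y=\sum_{l=0}^rB^lC_l,
\]
and consider the integer
\[
\Psi=Y^2-\sum_{j=1}^rz_jD_j(2F_j-D_j).
\]

\emph{$\Psi$ detects errors.} For $0\le j\le r$, let $E_j=\sum_{l=j+1}^{r+1}R_l\epsilon_l$ and $Z_j=Y-\sum_{l=j+1}^rz_lD_l$. Summation by parts gives
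\[
E_j=R_{j+1}C_j+\sum_{l=j+1}^r(B^lC_l-z_lD_l),
\]
so $Z_j=E_j+F_j$. We have $Z_r=Y$, $Z_0=E_0$ and $Z_{j-1}^2=Z_j^2-z_jD_j(2Z_j-D_j)$. Summing the last identity over $j$ yields
\[
\Psi=E_0^2+2\sum_{j=1}^rz_jD_jE_j .
\]
So $\Psi=0$ if all errors vanish. Otherwise, let $J$ be the largest index with $\epsilon_J\ne0$, and put $\rho=R_J|\epsilon_J|\ge R_J$. From $|\epsilon_l|\le2C_0$, $A_l\le C_0$ and $C_0R_l<B^l/15$ we obtain
\[
\sum_{1\le l<J}R_l|\epsilon_l|\le\frac{2\rho}{15},\qquad\sum_{1\le l<J}D_l\le\frac{\rho}{15}.
\]
Thus $13\rho/15\le|E_j|\le17\rho/15$ for $j<J$, and $E_j=0$ for $j\ge J$. It follows that $\Psi\ge(169-34)\rho^2/225>0$, and hence $\Psi\ge1$.

\emph{$\Psi$ is a sum of admissible functions.} Let $X_i=\sum_{l=1}^i16^{l-1}w_l$. Then
\[
Y=C_0+BX_L,\qquad F_j=C_0+BX_{(j-1)d}-R_jC_j,
\]
and
\[
X_L^2=\sum_{i=1}^Lw_i16^{i-1}\bigl(16^{i-1}+2X_{i-1}\bigr).
\]
Moreover, $z_jX_{(j-1)d}=\zeta_iX_{i-1}$ for the first step $i$ of block $j$, and $z_jC_j$ is a linear combination of the products $\zeta_iw_i$ in that block. Therefore
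\[
-\Psi=\sum_{i=1}^L\bigl(\lambda_i(\zeta_i,w_i)+\mu_i(\zeta_i,w_i)X_{i-1}\bigr)
\]
for integers $\lambda_i(\cdot,\cdot)$ and $\mu_i(\cdot,\cdot)$ computable in polynomial time. By Lemma~\ref{lem:legal}, the interval of $\Omega$ containing $x_i$ determines $(\zeta_i,w_i)$. Within that interval, $x_i$ is a known constant plus $6\cdot16^{1-i}X_{i-1}$. So the $i$th summand is an affine function of $x_i$ on each of the four intervals. This specifies $\varphi_i$ at their eight endpoints, and we set $\varphi_i=0$ at the other even integers.
\end{proof}

\subsection{Case of three or more agents}

A profile has \emph{horizon $T$} if the rankings of agents $2,\dots,n$ begin with pairwise disjoint lists of at least $2T$ houses. We call these lists \emph{tracks}. Until some track is exhausted, each is eaten only by its owner and agent $1$. Hence no track is exhausted before time $T$. We choose $T$ at the end, large enough that the whole construction takes place by that time.

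Only the tracks $a_1,a_2,\dots$ of agent $2$ and $b_1,b_2,\dots$ of agent $3$ play a role. Identify the $j$th house of a track with the interval $[j-1,j]$, eaten from left to right. The process is in \emph{state $(\alpha,\beta)$} if the eaten parts of these two tracks are exactly $[0,\alpha]$ and $[0,\beta]$, and agent $1$ is about to start a new house. The houses he has eaten so far form a partial report, which he can extend in any way.

We concatenate gadgets, each of which \emph{marks} some houses and appends tests that depend only on marked houses. We maintain the following invariant.

\begin{quote}
Under every report that passes the tests so far, the process reaches a state $(\alpha,\beta)$ in which all houses marked so far are finished and agent $1$ has eaten from no other house.
\end{quote}

Let $M_a$ and $M_b$ be the marked houses on the two tracks. This state is reached at time $p(M_a)+p(M_b)$, so
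\begin{equation}\label{eq:state}
\alpha=2p(M_a)+p(M_b),\qquad\beta=p(M_a)+2p(M_b).
\end{equation}
Inside a test, $\alpha$ and $\beta$ stand for these linear expressions. We write $\alpha_{\min},\alpha_{\max},\beta_{\min},\beta_{\max}$ for their extreme values over the reports that pass the tests so far. The initial state is $(0,0)$. In the next two lemmas, the report passes all earlier tests, and time is measured from the state $(\alpha,\beta)$.

\paragraph{The run gadget}
A \emph{run} on track $a$ has an integer \emph{end} $e>\alpha_{\max}$. It marks
\[
M=\{a_j:\alpha_{\min}<j\le e,\ j\equiv e\pmod2\}
\]
and appends the test $e-\alpha-2p(M)$. Runs on track $b$ are symmetric.

\begin{lemma}\label{lem:run}
The test is nonnegative, and agent $1$ can pass it from every state $(\alpha,\beta)$ that can occur. If he passes it, the invariant holds with the new state $(e,\beta+(e-\alpha)/2)$, and
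\begin{equation}\label{eq:ramp}
p(a_j)=\min\{1,(j-\alpha)^+/2\}\qquad(a_j\in M).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau$ be the time until $a_1,\dots,a_e$ are all finished. Of their remaining mass $e-\alpha$, agent $2$ eats $\tau$ and agent $1$ eats at least $p(M)$. Also $p(M)\le\tau$. Hence $2p(M)\le e-\alpha$. Equality forces $\tau=p(M)=(e-\alpha)/2$, so that agent $1$ eats only from $M$ during this period. This gives the new state and the invariant.

Let $a_k$ be the first house of $M$ with $k>\alpha$, so $k-\alpha\le2$. The same argument with $k$ in place of $e$ gives $p(a_k)\le(k-\alpha)/2$. Agent $1$ gets nothing from the earlier houses of $M$, and at most $1$ from each of the $(e-k)/2$ later ones. These bounds sum to $(e-\alpha)/2$. So they are all tight if the test is passed, which is~\eqref{eq:ramp}.

Finally, let agent $1$ continue his report with $M$ in increasing order. Then $a_k$ and all earlier houses are finished after time $(k-\alpha)/2$. From then on, he eats each house of $M$ alone while agent $2$ eats the house before it. This passes the test.
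\end{proof}

A run lets the utility function read the state. If $\varphi$ is affine on $[j-2,j]$ for every $j\equiv e\pmod2$, then~\eqref{eq:ramp} gives
\begin{equation}\label{eq:read}
\varphi(\alpha)=\varphi(e)+\sum_{a_j\in M}\bigl(\varphi(j-2)-\varphi(j)\bigr)p(a_j).
\end{equation}

\paragraph{The choice gadget}
This gadget is used when $\alpha$ is the same integer for all passing reports. Put $j=\lceil\beta_{\max}\rceil+2$ and $\ell=\lceil j-\beta_{\min}\rceil$. The gadget marks $a_{\alpha+1}$, $b_j$ and the $\ell$ houses of
\[
M=\{a_{\alpha+3},a_{\alpha+5},\dots,a_{\alpha+2\ell+1}\}.
\]
It appends the tests $\ell-p(M)$ and $1-2p(a_{\alpha+1})-p(b_j)$, in this order.

\begin{lemma}\label{lem:choice}
The first test is nonnegative, and if it is passed, the second is nonnegative. If both are passed, then $g=p(b_j)\in\{0,1\}$ and the invariant holds with the new state
\[
\bigl(\alpha+2\ell+1,\ \beta+\ell+\tfrac12+\tfrac32g\bigr).
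\]
From every state that can occur, agent $1$ can pass both tests with either value of $g$.
\end{lemma}

\begin{proof}
Clearly $p(M)\le\ell$. Suppose that $p(M)=\ell$, and write $x=p(a_{\alpha+1})$. Let $\tau$ be the time until $a_1,\dots,a_{\alpha+2\ell+1}$ are all finished. Agent $2$ eats $\tau$ of their remaining mass $2\ell+1$, so $\tau\le\ell+1-x$. Since $\tau\ge\ell\ge j-\beta$, the houses $b_1,\dots,b_j$ are also finished by then. Thus $\ell+x+g\le\tau$, and so $2x+g\le1$.

If equality holds, agent $1$ eats only newly marked houses during this period. If he starts with $a_{\alpha+1}$, then $x=1/2$ and $g=0$. Otherwise he starts with a house that nobody else reaches in less than one time unit. He stays there until agent $2$ has finished $a_{\alpha+1}$, so $x=0$ and $g=1$. In both cases track $b$ advances by $\tau+g=\ell+\frac12+\frac32g$.

Conversely, let agent $1$ continue with either $a_{\alpha+1}$ or $b_j$, followed by $M$ in increasing order. His first house is finished at the same time as $a_{\alpha+1}$. He then eats each house of $M$ alone while agent $2$ eats the house before it.
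\end{proof}

We can now simulate walks.

\begin{proposition}\label{prop:core}
Fix $n\ge3$. From an instance of \textsc{Exact Cover} one can compute an integer $T=O(rd)$ and, given $m$, an affine function $U$ of the shares of $a_1,\dots,a_T,b_1,\dots,b_T$ with $U(0)\le-1$. The computation takes time polynomial in $rd$ and $m$. In every profile with horizon $T$, $n$ agents and at most $m$ houses, the following hold.
\begin{enumerate}[label=(\roman*)]
\item If there is no exact cover, then $U\le-1$ for every report.
\item If there is one, then some partial report leads, by time $T$, to a state with $\alpha,\beta\le T$ in which all houses occurring in $U$ are finished and $U=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Say that track $a$ has \emph{offset} $\xi$ if $\beta$ is a fixed integer and $\alpha=o+\xi$ for a fixed integer $o$. Here ``fixed'' means the same for all passing reports. Offsets of track $b$ are defined symmetrically. When we apply a run to a track with offset $\xi$, we take the least permitted end $e$ with $e\equiv o\pmod2$. By Lemma~\ref{lem:run}, the other track then has offset $-\xi/2$.

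There is one round for each step $i=1,\dots,L$. At the start of round $i$, track $a$ has offset $-x_{i-1}/8$; for $i=1$ this holds with $x_0=0$. The round has three parts.
\begin{enumerate}
\item Apply a run on $a$. Track $b$ now has offset $x_{i-1}/16$.
\item Apply $P_i$ choice gadgets, and let $g_i$ be the sum of their bits. Since $P_i$ is even, $\beta$ increases by a fixed integer plus $\frac32g_i$. After changing $o$ by the integer $c_i$, track $b$ has the offset $x_i$ given by~\eqref{eq:walk}.
\item Apply runs on $b$, $a$ and $b$. The resulting offsets are $-x_i/2$ on $a$, then $x_i/4$ on $b$, and finally $-x_i/8$ on $a$.
\end{enumerate}
By Lemmas~\ref{lem:run} and~\ref{lem:choice}, we obtain a sequence of tests. Every passing report defines a walk, and every walk arises from a passing report. Apply~\eqref{eq:read} to the first run of part~3. It shows that, for admissible $\varphi$, the value $\varphi(x_i)$ is an explicit affine function of $p$ on the passing reports.

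Let $\pi$ be the admissible function that is $0$ at the even integers in $\Omega$ and $1$ at all other even integers. It is nonnegative and vanishes exactly on $\Omega$. Append the affine expression for $\sum_i\pi(x_i)$ as a final test; its coefficients are integers. The passing reports now give exactly the legal walks. Let $V$ be the affine expression for $\sum_i\varphi_i(x_i)$ from Lemma~\ref{lem:walk}, and define $U$ by Lemma~\ref{lem:tests}. That lemma remains valid when there are fewer than $m$ houses. The first test is $2-2p(a_2)$, which equals $2$ at $p=0$, so the estimate in its proof also gives $U(0)\le-1$.

It remains to bound the size. Walks stay in $[-9,162]$ and $P_i\le106$, so $\alpha_{\max}-\alpha_{\min}$ and $\beta_{\max}-\beta_{\min}$ are always bounded by an absolute constant. Each of the $O(L)$ gadgets therefore advances both tracks by $O(1)$. The extreme values are easy to compute, since they are attained when all choice bits are $0$ or all are $1$. Let $T$ be the least integer that bounds the final values of $\alpha$ and $\beta$. The first $T$ houses of each track are finished by time $T$ under any report, so horizon $T$ suffices. All coefficients have polynomial bit length, and (i) and (ii) follow from Lemmas~\ref{lem:tests} and~\ref{lem:walk}.
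\end{proof}

Proposition~\ref{prop:core} already shows that \EUBR{} is NP-hard for each fixed $n\ge3$: take $n-1$ tracks of length $2T$ and the objective $U$.

\subsection{Improving on the truthful report}

We now offer agent $1$ two branches. One leads to the construction above. The other keeps him busy until that construction has been eaten, and the truthful report follows it.

\begin{proof}[Proof of Theorem~\ref{th:hard}]
The decision problem is in NP because PS runs in polynomial time. A best response solves it, so it suffices to show that it is NP-hard.

\paragraph{The profile}
Take $T$ from Proposition~\ref{prop:core} and put $G=2T$. Agent $2$ has the track $a_1,\dots,a_{9G}$, agent $3$ has the track $b_1,\dots,b_{6G}$, and each further agent has a track of length $5G$. After their tracks, all these agents rank a common \emph{tail} of $6nG$ houses in the same order. The tail lasts at least until time $6G$. Until then, each track is eaten only by its owner and agent $1$. Let
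\begin{gather*}
H_a=\{a_2,a_4,\dots,a_{4G}\},\qquad H_b=\{b_2,b_4,\dots,b_{4G}\},\\
H_*=\{a_{5G+2},a_{5G+4},\dots,a_{9G}\},
\end{gather*}
and define $\Phi_1=3G-p(H_a)-p(H_b)$ and $\Phi_2=2G-p(H_*)$.

Clearly $\Phi_2\ge0$. Let $\tau_a$ and $\tau_b$ be the times at which the first $4G$ houses of the respective tracks are all finished. Both lie in $[2G,4G]$, and we have $p(H_a)\le4G-\tau_a$ and $p(H_b)\le4G-\tau_b$. If $\tau_a\le\tau_b$, then
\[
p(H_a)+p(H_b)\le\min\{\tau_b,\,8G-\tau_a-\tau_b\}\le4G-\tau_a/2\le3G,
\]
and equality requires $\tau_a=2G$ and $\tau_b=3G$. The other case is symmetric. So $\Phi_1\ge0$. If $\Phi_1=0$, agent $1$ eats only from $H_a\cup H_b$ until time $3G$, in one of two ways:
\begin{itemize}
\item \emph{Branch A:} $p(H_a)=2G$, $p(H_b)=G$, and the state at time $3G$ is $(5G,4G)$.
\item \emph{Branch B:} $p(H_a)=G$, $p(H_b)=2G$, and the state at time $3G$ is $(4G,5G)$.
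\end{itemize}
Listing $H_a$ and then $H_b$, each in increasing order, gives branch A. Listing $H_b$ and then $H_a$ gives branch B.

\paragraph{The utilities}
In branch B, the houses remaining at time $3G$ are untouched and form a profile with horizon $T$. Let $U$ be the function of Proposition~\ref{prop:core} for that profile. It depends only on the houses $a_{4G+j}$ and $b_{5G+j}$ with $1\le j\le T$. Put
\[
V'=U-\Bigl(U(0)+\frac12\Bigr)\frac{p(H_a)-G}{G},
\]
and obtain $U'$ from $V',\Phi_1,\Phi_2$ by Lemma~\ref{lem:tests}. Since $U(0)\le-1$, the coefficients of $U'$ on $H_a$ are equal and exceed $W^2$. They are $W^2$ on $H_b$, $W$ on $H_*$, and less than $W$ elsewhere. On the tail they are $0$.

Add small nonnegative numbers to the coefficients so that they become distinct and decrease along each of $H_a$, $H_b$, $H_*$ and the tail. Choose these numbers below $1/(4m)$ and below every positive difference between coefficients. Strict inequalities between coefficients are then preserved, and the value of every report rises by at most $1/4$. Shifting and scaling gives distinct positive integer utilities.

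\paragraph{Branch A}
Consider a report in branch A with $\Phi_2=0$. At time $3G$, only $2G$ houses outside $H_*$ remain on track $a$. Agent $1$ must therefore eat the $2G$ houses of $H_*$ during $[3G,5G]$, and can eat nothing else in that period. At time $5G$ all tracks are finished and the tail is untouched. His allocation so far consists of $H_a$, the last $G$ houses of $H_b$, and $H_*$. In particular, $U=U(0)$ and $U'=-1/2$.

The truthful report is of this kind, and it is optimal among these reports. Indeed, all other agents eat from the first $j$ houses of the tail until these are gone, so agent $1$ gets at most $j/n$ of them. The truthful report attains this bound for every $j$, and utilities decrease along the tail.

\paragraph{Branch B}
A report in branch B with $\Phi_2=0$ has $U'=U$. A report that fails $\Phi_1$ or $\Phi_2$ has $U'\le-2$. So if there is no exact cover, every report not covered by the analysis of branch A has $U'\le-1$. The perturbation is at most $1/4$, and hence the truthful report is optimal.

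If there is an exact cover, let agent $1$ enter branch B and then follow Proposition~\ref{prop:core}(ii). By time $3G+T$ he reaches a state with $\alpha\le4G+T\le5G$. He then lists $H_*$ in increasing order. Agent $2$ needs at least $j$ time units to reach the $j$th house of $H_*$, so agent $1$ gets all of $H_*$, finishing before time $6G$. This report has $U'=0$, and it beats the truthful report after the perturbation as well.
\end{proof}

\section{Approximate best response}

In this section we show that the existence of an FPTAS depends on whether the number of agents is fixed.

\subsection{Case of a fixed number of agents}

\begin{theorem}\label{th:fptas}
For $0<\varepsilon<1$, a report with at least $1-\varepsilon$ times the optimal expected utility can be computed with $(mn/\varepsilon)^{O(n)}$ arithmetic operations. In particular, \EUBR{} has an FPTAS for every fixed $n$.
\end{theorem}

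We round the finishing times to a grid. The first lemma shows that errors accumulate only additively, even if rounding changes the order of events.

\begin{lemma}\label{lem:stable}
Fix all rankings and let $0<\delta<1$. Suppose that $t\colon H\to\mathbb R_{\ge0}$ satisfies $|\sum_ip_i^t(h)-1|\le\delta$ for all $h$. Then $|t(h)-f(h)|\le m\delta$ and $|p_1^t(h)-p(h)|\le2m\delta$ for all $h$.
\end{lemma}

\begin{proof}
Let $(v,v')$ be $(t,f)$ or $(f,t)$, and sort the houses as $h_1,\dots,h_m$ by nondecreasing $v$. We show by induction that $v'(h_k)\le v(h_k)+k\delta$. The set $I=\{i:p_i^v(h_k)>0\}$ is nonempty. For $i\in I$, every house that $i$ prefers to $h_k$ has a smaller value of $v$, so $s_i^{v'}(h_k)\le s_i^v(h_k)+(k-1)\delta$. If the claim failed at $k$, we would have $p_i^{v'}(h_k)>p_i^v(h_k)+\delta$ for all $i\in I$. The sums $\sum_ip_i^t(h_k)$ and $\sum_ip_i^f(h_k)=1$ would then differ by more than $\delta$, a contradiction. This proves the first bound, and the second follows from it.
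\end{proof}

Let $q>n$ be an integer, and let the \emph{grid} consist of the multiples of $1/q$ in $[0,m]$. Consider an ordering $h_1,\dots,h_m$ of $H$, with times $t_1\le\dots\le t_m$ and amounts $x_1,\dots,x_m$ on the grid. Each house is labelled \emph{skipped}, \emph{solo} or \emph{shared}. We use the following notation.
\begin{itemize}
\item $I_k$ is the set of agents $i\ge2$ whose favourite among $h_k,\dots,h_m$ is $h_k$.
\item $s_{i,k}$ is $t_l$ for the last $l<k$ with $i\in I_l$, or $0$ if there is none.
\item $r_k$ is $t_l$ for the last $l<k$ with $h_l$ shared, or $0$ if there is none.
\item $X_k=x_1+\dots+x_k$.
\end{itemize}
These data form a \emph{plan} if the following conditions hold for all $k$:
\begin{enumerate}[label=(\alph*)]
\item $I_k\ne\emptyset$ and $\bigl|x_k+\sum_{i\in I_k}(t_k-s_{i,k})-1\bigr|\le n/q$;
\item if $h_k$ is skipped, then $x_k=0$;
\item if $h_k$ is solo, then $x_k=1$, $X_k\le t_k$, and $s_{i,k}=t_k$ for all $i\in I_k$;
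\item if $h_k$ is shared, then $t_k-x_k\ge r_k$ and $t_k-X_k$ is a nonnegative integer;
\item $X_m=t_m$.
\end{enumerate}
The integer in (d) counts the solo houses that agent $1$ has already eaten but that appear later in the ordering.

Write $t(h_k)=t_k$. For any ordering with nondecreasing times and any $i\ge2$,
\begin{equation}\label{eq:starts}
s_i^t(h_k)=s_{i,k}\ \text{ if }i\in I_k,\qquad s_i^t(h_k)\ge t_k\ \text{ if }i\notin I_k .
\end{equation}
In the first case, all houses that $i$ prefers to $h_k$ precede it, and the last of them is the last $h_l$ with $l<k$ and $i\in I_l$. In the second case, some house that $i$ prefers comes after $h_k$.

The next two lemmas translate between reports and plans.

\begin{lemma}\label{lem:toplan}
For every report there is a plan with $|x_k-p(h_k)|\le1/q$ for all $k$.
\end{lemma}

\begin{proof}
Label $h$ skipped if $p(h)=0$, solo if $p(h)=1$, and shared otherwise. For solo $h$ put $f'(h)=\min_{i\ge2}s_i^f(h)\ge f(h)$. For the other houses put $f'(h)=f(h)$. Replacing $f$ by $f'$ changes no running maximum along the ranking of an agent $i\ge2$. So $s_i^{f'}=s_i^f$ and $p_i^{f'}=p_i^f$ for these agents.

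Every house $h$ has an agent $i\ge2$ with $s_i^{f'}(h)\le f'(h)$. Hence, in any nonempty set of houses, the minimum of $f'$ is attained at the favourite of some agent $i\ge2$. Repeatedly choosing such a house orders $H$ so that $f'$ is nondecreasing and every $I_k$ is nonempty.

Let $t_k$ be $f'(h_k)$ rounded down to the grid. Round down both endpoints of the interval in which agent $1$ eats $h_k$, and let $x_k$ be the length of the result, or $0$ if $h_k$ is skipped. Rounding down commutes with maxima, so it changes each agent's share by at most $1/q$. With~\eqref{eq:starts}, this gives (a), (b) and the equalities in (c).

The rounded intervals of $h_1,\dots,h_k$ do not overlap and end by $t_k$, so $X_k\le t_k$. Shared houses appear in the order in which agent $1$ eats them. Thus, for shared $h_k$, we have $t_k-x_k\ge r_k$, and every house that he eats before $h_k$ but that appears later in the ordering is solo. The number of these houses is $t_k-X_k$, which proves (d). Both sides of (e) equal $m/n$ rounded down to the grid.
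\end{proof}

\begin{lemma}\label{lem:fromplan}
From a plan one can compute in polynomial time a report with $|p(h_k)-x_k|\le2mn/q$ for all $k$.
\end{lemma}

\begin{proof}
Give each shared house $h_k$ the interval $[t_k-x_k,t_k]$. By (d), these intervals appear in order and do not overlap. The gap before each has integer length, because $t_k-x_k\equiv X_{k-1}\equiv r_k\pmod1$. Cut the rest of $[0,\infty)$ into unit slots, and give the $j$th solo house the $j$th slot as its interval.

The number of slots before the interval of a shared house $h_l$ is $t_l-X_l\ge0$ plus the number of solo houses among $h_1,\dots,h_l$. Hence the slot of a solo house $h_k$ precedes the interval of every shared $h_l$ with $l>k$. It therefore ends by time $X_k\le t_k$. All assigned intervals thus lie in $[0,t_m]$, and by (e) they tile it.

Let agent $1$ report the solo and shared houses in the order of their intervals, followed by the skipped houses. Let $t'(h)$ be the right end of the slot of $h$ if $h$ is solo, and $t'(h)=t(h)$ otherwise. The tiling gives $p_1^{t'}(h_k)=x_k$ for every $k$. By (c) and~\eqref{eq:starts}, a solo house never raises the running maximum of $t$ along the ranking of an agent $i\ge2$. Lowering the times of the solo houses therefore leaves $p_i^{t'}=p_i^t$ for these agents. By (a) and~\eqref{eq:starts}, Lemma~\ref{lem:stable} applies to $t'$ with $\delta=n/q$.
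\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fptas}]
We find a plan that maximizes $\sum_ku(h_k)x_k$ by dynamic programming. After $k$ houses we record the set $\{h_1,\dots,h_k\}$ and the $n+1$ grid values
\[
s_{2,k+1},\dots,s_{n,k+1},\quad r_{k+1},\quad X_k .
\]
The record determines $t_k=\max_is_{i,k+1}$. It also determines which choices of the next house, label, time and amount satisfy (a)--(d), the record that results, and at the end whether (e) holds. Since every $I_l$ is nonempty, the recorded set is a union of initial segments of $\succ_2,\dots,\succ_n$. There are at most $(m+1)^{n-1}$ such unions. An optimal plan is therefore a longest path in an acyclic graph of size $(mq)^{O(n)}$.

Convert this plan into a report by Lemma~\ref{lem:fromplan}, and let $u_{\max}$ be the largest utility. By Lemmas~\ref{lem:toplan} and~\ref{lem:fromplan}, the report falls short of the optimum by at most
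\[
m(1+2mn)u_{\max}/q\le3m^2n\,u_{\max}/q .
\]
Ranking a best house first yields at least $u_{\max}/n$. So $q=\lceil3m^2n^2/\varepsilon\rceil$ suffices.
\end{proof}

\subsection{General case}

The running time in Theorem~\ref{th:fptas} cannot be made polynomial in $n$ as well, unless $\mathrm P=\mathrm{NP}$. We start from the same version of 3SAT as~\cite{AGMMNW15}. The reduction there uses exponentially large utilities and more houses than agents, and the one below needs neither.

\begin{theorem}\label{th:general}
\EUBR{} is NP-hard even if $m=n$ and the utilities are distinct positive integers bounded by a polynomial in $n$. Unless $\mathrm P=\mathrm{NP}$, it has no FPTAS on these instances.
\end{theorem}

\begin{proof}
Take a formula with $v$ variables and $c$ clauses in which every literal occurs exactly twice. There are $S=v+c$ \emph{stages}, first one per variable and then one per clause. Put $Q=1000S$, $\eta=1/(4vQ)$, $\gamma=\eta^2/(24v)$, and
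\[
M_s=\begin{cases}(2v-s)Q&1\le s\le v,\\ vQ-(s-v)&v<s\le S,\end{cases}\qquad\theta_s=\frac1{2M_s},\qquad\theta_0=0 .
\]
For $s\ge1$ we have $2vQ/3\le M_s<2vQ$, and hence $\eta\le\theta_s\le3\eta$. Moreover,
\begin{equation}\label{eq:gaps}
\theta_s-\theta_{s-1}\ge\frac{\eta}{2v}\quad(s\le v),\qquad2\eta^2\le\theta_s-\theta_{s-1}\le18\eta^2\quad(s>v).
\end{equation}

\paragraph{The profile}
Stage $j\le v$ has a house $\ell$ for each of the two literals of variable $j$, and each is the first choice of $2M_j$ agents. Stage $s>v$ has a house $o$ for each of the three literal occurrences in its clause. Suppose that $o$ is an occurrence of a literal $\ell$ of stage $j$. Then $o$ is the second choice of $M_j$ of the agents who start at $\ell$, the other half going to the other occurrence of $\ell$. It is also the first choice of $3M_s-M_j$ further agents. Add dummy houses until $m=n$, and let all agents other than agent $1$ rank them next. At least half of the houses are dummies, so they last at least until time $1/2$.

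For every report, and for $\ell$ and $o$ as above,
\begin{equation}\label{eq:finish}
f(\ell)=\theta_j\bigl(1-p(\ell)\bigr),\qquad f(o)=\theta_s\Bigl(1-\frac{p(\ell)+2p(o)}3\Bigr).
\end{equation}
The first formula is immediate. For the second, at most $(3M_s-M_j+1)\theta_j<1$ of $o$ is eaten by time $f(\ell)$. The agents from $\ell$ therefore join at $o$, and $3M_sf(o)-M_jf(\ell)+p(o)=1$.

\paragraph{The utilities}
Give the houses of stage $s$ utility $S+1-s$, and the dummies utility $0$. Agent $1$'s utility is $\sum_sY_s$, where $Y_s$ is his total share of the houses of stages $1,\dots,s$. Now $Y_s$ is at most the latest finishing time of these houses, which is at most $\theta_s$. Put $\Theta=\sum_s\theta_s$.

\paragraph{Satisfiable formulas}
Fix a satisfying assignment. Agent $1$ lists, for each variable in turn, its false literal and then its true literal. He then lists one true occurrence for each clause in turn. Let $d_s$ be $\theta_s$ minus the finishing time of the last listed house of stage $s$, so that $Y_s\ge\theta_s-d_s$. We claim that $d_s\le81\eta^3$.

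Let $\ell$ be the true literal and $\bar\ell$ the false literal of stage $j$. Then $p(\ell)\le\theta_j-f(\bar\ell)=\theta_jp(\bar\ell)\le9\eta^2$, and so $d_j\le27\eta^3$. For the listed house $o$ of a stage $s>v$, induction and~\eqref{eq:gaps} give
\[
p(o)\le\theta_s-\theta_{s-1}+d_{s-1}\le36\eta^2 .
\]
By~\eqref{eq:finish}, $d_s\le\eta(9\eta^2+72\eta^2)=81\eta^3$, as claimed. The utility is thus at least $\Theta-81S\eta^3\ge\Theta-\gamma/2$.

\paragraph{Unsatisfiable formulas}
Suppose that some report has utility above $\Theta-\gamma$. Then $Y_s>\theta_s-\gamma$ for every $s$. By~\eqref{eq:gaps}, agent $1$ gets more than $\eta/(2v)-\gamma\ge\eta/(4v)$ from the two literal houses of each variable. Choose one of them with share at least $\eta/(8v)$ and make that literal false. Some clause, say of stage $s$, has only false literals. By~\eqref{eq:finish}, its three houses are finished by time $\theta_s-\gamma$. By~\eqref{eq:gaps}, so are the houses of all earlier stages. Hence $Y_s\le\theta_s-\gamma$, a contradiction.

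The optimum is therefore at least $\Theta-\gamma/2$ if the formula is satisfiable, and at most $\Theta-\gamma$ otherwise. Finally, multiply the utilities by $\lceil4m/\gamma\rceil$ and add the distinct numbers $1,\dots,m$ to them. Since $p(H)=1$, the gap between the two cases is still at least $m$. All utilities are polynomially bounded, so an FPTAS with inverse polynomial $\varepsilon$ would distinguish the two cases.
\end{proof}

\section{Conclusions}

Three agents suffice to make exact manipulation of the PS rule NP-hard, whereas sequential allocation is easy to manipulate for every fixed number of agents. The difference comes from partly eaten houses, whose remainders can record many earlier choices. With few agents this hardness offers little protection, since the manipulator can efficiently come arbitrarily close to his optimum.

Our three-agent reduction uses utilities of exponential magnitude, and we do not know whether the exact problem remains hard for fixed $n$ when utilities are given in unary. For unbounded $n$, Theorem~\ref{th:general} leaves open whether a $(1-\varepsilon)$-approximation can be found in polynomial time for each fixed $\varepsilon$.

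\end{document}
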